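# A short proof of the Banakh–Bardyla characterization of closed countable semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh and Bardyla proved that a countable semigroup with finite-to-one shifts is $\mathsf{T_1S}$-closed if and only if it is polybounded, and injectively $\mathsf{T_1S}$-closed if and only if it has no non-discrete $T_1$ semigroup topology. We give short, self-contained proofs of both statements and of their companion on absolute closedness. The difficult step becomes one elementary lemma: every "polythick" set $U$ contains a polythick set $V$ with $VV\subseteq U$. The proof needs no bounds on the degrees of polynomials and does not use the Podewski–Taimanov theorem.

## 1. Introduction

### Definitions

Let $X$ be a semigroup. Write $X^1$ and $X^0$ for $X$ with a new identity or a new zero adjoined. A *polynomial* on $X$ is a map
$$p(x)=a_0xa_1\cdots xa_n,\qquad n\ge 1,\quad a_0,\dots,a_n\in X^1 .$$
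If $p,q$ are polynomials and $c\in X$, then the pointwise products $pq$, $cp$ and $pc$ are polynomials.

A *test* is a pair $(P,B)$, where $P$ is a finite set of polynomials and $B$ is a finite subset of $X$. Put $P(x)=\{p(x):p\in P\}$. The semigroup $X$ is *polybounded* if there is a test $(P,B)$ with
$$X=\bigcup_{p\in P}p^{-1}(B). \tag{1}$$
It has *finite-to-one shifts* if, for all $a,b\in X$, each of the equations $ax=b$ and $xa=b$ has finitely many solutions.

Let $\mathsf{T_1S}$ be the class of $T_1$ topological semigroups, and $\mathsf{T_zS}$ the subclass of those with a base of clopen sets. For a class $\mathcal C$ of topological semigroups, $X$ is called

* *$\mathcal C$-closed* if it is closed in every $Y\in\mathcal C$ containing it as a discrete subsemigroup;
* *injectively* (respectively, *absolutely*) *$\mathcal C$-closed* if every injective (respectively, every) homomorphism from $X$ to a member of $\mathcal C$ has closed image;
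* *$\mathcal C$-discrete* (respectively, *projectively $\mathcal C$-discrete*) if every injective (respectively, every) homomorphism from $X$ to a member of $\mathcal C$ has discrete image.

Finally, $X$ is *zero-closed* if it is closed in $X^0$ for every $T_1$ semigroup topology on $X^0$.

### The theorems

The following are Theorems 1.9, 1.13 and 1.14 of Banakh and Bardyla [1]. We prove all three in full.

**Theorem A.** *For a countable semigroup $X$ with finite-to-one shifts, the following are equivalent:*

* (a) *$X$ is $\mathsf{T_1S}$-closed;*
* (b) *$X$ is $\mathsf{T_zS}$-closed;*
* (c) *$X$ is zero-closed;*
* (d) *$X$ is polybounded.*

**Theorem B.** *A countable semigroup with finite-to-one shifts is injectively $\mathsf{T_1S}$-closed if and only if it is $\mathsf{T_1S}$-discrete.*

**Theorem C.** *A countable cancellative semigroup is absolutely $\mathsf{T_1S}$-closed if and only if it is projectively $\mathsf{T_1S}$-discrete.*

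### Previous proofs

The difficulty in Theorem A is to make $0$ a non-isolated point of $X^0$ when $X$ is countable and not polybounded. I know of two constructions.

1. Banakh and Bardyla [1, Theorem 6.4] build a generic sequence $A$. They verify four closure and finiteness conditions for the sets $a_0Aa_1\cdots Aa_n$, the last two by regrouping words around the term of $A$ with largest index. A second diagonal argument [1, Lemma 2.1] shows that these conditions yield a semigroup topology.

2. Banakh and Rega [2, Theorem 2] prove a more general statement for semigroups with a separable subinvariant pseudometric. Specialized to the discrete metric, their proof builds a generic sequence $(x_m)$ together with growing coefficient sets $C_m$. The neighbourhoods of zero consist of values at $x_m$ of polynomials over $C_m$ of length less than $\varepsilon m$. They then track lengths and coefficients through three verifications: products, shifts and separation.

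For Theorems B and C, the proofs in [1] also cite the theorem of Podewski and Taimanov that a countable semigroup is $\mathsf{T_1S}$-discrete exactly when its Zariski $T_1$-topology is discrete (see [1, Theorem 3.4]). Theorem C further needs the fact that nonempty polybounded cancellative semigroups are groups. This is derived in [1] from lemmas on pruned polynomials and regular elements.

### What is new

The proof below makes three simplifications.

* **Neighbourhoods are built one at a time.** Both earlier proofs encode the whole topology in one generic sequence and then verify the encoding. We instead identify the sets that can be punctured neighbourhoods of a non-isolated zero, and show that each contains a "square root" of the same kind (Lemma 1). Continuity and separation then hold by construction. We never count a degree or rewrite a word.
* **The Podewski–Taimanov theorem is not needed.** The punctured neighbourhoods of a non-isolated zero, together with $\emptyset$, already form a non-discrete $T_1$ semigroup topology on $X$ (Lemma 4). So one construction serves all three theorems. This also shows that every $\mathsf{T_1S}$-discrete semigroup, of any cardinality, is zero-closed, which I have not seen stated before.
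* **The group property is one application of the pigeonhole principle** (Lemma 6).

The two easy steps, Lemmas 3 and 5, follow the arguments of [1] and are proved here for completeness. Treating previously chosen points as coefficients is a device that goes back to Markov [4] and appears in both [1] and [2]. Polythick sets are modelled on the thick sets of Ramsey theory (see [3]), and Lemma 1 resembles the standard proof that a thick set contains all finite products of some sequence.

## 2. The construction

Call a set $U\subseteq X$ *polythick* if
$$\text{for every test }(P,B)\text{ there is }x\in X\text{ with }P(x)\subseteq U\setminus B .$$
Taking $P=\{\mathrm{id}\}$ shows that polythick sets are nonempty. Comparison with (1) shows that $X$ itself is polythick if and only if $X$ is not polybounded.

**Lemma 1 (square roots).** *Let $X$ be a countable semigroup, $U\subseteq X$ polythick, and $F\subseteq X$ finite. Then there is a polythick set $V\subseteq U\setminus F$ with $VV\cup FV\cup VF\subseteq U$.*

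*Proof.* List all tests as $(P_n,B_n)$, $n\ge1$. We choose points $x_n$ recursively and put $V_n=P_n(x_n)$. At step $n$ the set $F_n=F\cup\bigcup_{m<n}V_m$ is finite. Apply the polythickness of $U$ to the finitely many polynomials
$$p,\quad pq,\quad cp,\quad pc\qquad(p,q\in P_n,\ c\in F_n)$$
and the finite set $B_n\cup F$. This gives a point $x_n$ such that
$$V_n\cup V_nV_n\cup F_nV_n\cup V_nF_n\subseteq U\setminus(B_n\cup F).$$

Let $V=\bigcup_nV_n\subseteq U\setminus F$. This set is polythick because $P_n(x_n)\subseteq V\setminus B_n$ for every $n$. Since $F_n$ contains $F$ and every $V_m$ with $m<n$, we have $VV\cup FV\cup VF\subseteq U$. ∎

**Proposition 2.** *If a countable semigroup $X$ is not polybounded, then $X^0$ has a topology making it a member of $\mathsf{T_zS}$ in which $X$ is discrete and not closed.*

*Proof.* Write $X$ as the union of finite sets $A_1\subseteq A_2\subseteq\cdots$. Starting from $U_0=X$, use Lemma 1 to choose polythick sets $U_n$ with
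$$U_n\subseteq U_{n-1}\setminus A_n,\qquad U_nU_n\cup A_nU_n\cup U_nA_n\subseteq U_{n-1}. \tag{2}$$
Give $X^0$ the topology whose base consists of the singletons of $X$ and the sets $U_n\cup\{0\}$.

Since $\bigcap_nU_n=\emptyset$, this topology is $T_1$ and the basic sets are clopen. The second inclusion in (2) gives continuity of multiplication at $(0,0)$, $(a,0)$ and $(0,a)$ for all $a\in X$. All other points of $X^0\times X^0$ are isolated. Each $U_n$ is nonempty, so $0$ lies in the closure of $X$. ∎

As in [1, Theorem 6.4], no assumption on shifts is needed here.

## 3. Proof of Theorem A

**Lemma 3** (cf. [1, Lemma 6.1]). *A polybounded semigroup $X$ with finite-to-one shifts is $\mathsf{T_1S}$-closed.*

*Proof.* Let $X$ be a discrete subsemigroup of $Y\in\mathsf{T_1S}$. Replacing $Y$ by $\overline X$, we may assume that $X$ is dense, and we must show that $Y=X$.

We claim that if $u,v\in Y$ and $uv\in X$, then $u,v\in X$. By continuity and the discreteness of $X$, there are open sets $O_u\ni u$ and $O_v\ni v$ with $(O_uO_v)\cap X=\{uv\}$. Pick $a\in O_u\cap X$. Every $x\in O_v\cap X$ satisfies $ax=uv$, so $O_v\cap X$ is finite and therefore closed. Its closure contains $v$, so $v\in X$. By symmetry, $u\in X$.

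Take a test $(P,B)$ satisfying (1), and extend each $p\in P$ to $Y$ by the same formula. The set $\bigcup_{p\in P}p^{-1}(B)$ is closed in $Y$ and contains $X$, so it equals $Y$. Thus each $y\in Y$ is a factor of a product $p(y)$ that lies in $X$. By the claim, $y\in X$. ∎

*Proof of Theorem A.* The implication (a)⇒(b) is trivial. Proposition 2 gives (b)⇒(d) and (c)⇒(d). Lemma 3 gives (d)⇒(a).

For (d)⇒(c), take a test satisfying (1) and extend its polynomials to $X^0$. Since $p(0)=0\notin B$, equation (1) still holds with preimages taken in $X^0$. It shows that $X$ is closed in every $T_1$ semigroup topology on $X^0$. ∎

## 4. Proof of Theorem B

**Lemma 4.** *Every $\mathsf{T_1S}$-discrete semigroup $X$ is zero-closed.*

*Proof.* Suppose that $0$ is not isolated in some $T_1$ semigroup topology on $X^0$. Let
$$\mathcal F=\{U\subseteq X: U\cup\{0\}\text{ contains an open neighbourhood of }0\}.$$
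Then $\mathcal F$ is a filter of infinite sets containing all cofinite subsets of $X$. Hence $\mathcal F\cup\{\emptyset\}$ is a non-discrete $T_1$ topology on $X$.

To see that multiplication is continuous in this topology, let $x,y\in X$ and $xy\in U\in\mathcal F$. Continuity in $X^0$ at $(0,0)$, $(x,0)$ and $(0,y)$ gives $V\in\mathcal F$ with $VV\cup xV\cup Vy\subseteq U$. The sets $V\cup\{x\}$ and $V\cup\{y\}$ belong to $\mathcal F$, and
$$(V\cup\{x\})(V\cup\{y\})\subseteq U .$$
So $X$ is not $\mathsf{T_1S}$-discrete. ∎

**Lemma 5** (cf. [1, Proposition 3.1]). *Every non-discrete $Z\in\mathsf{T_1S}$ is a non-closed subsemigroup of some $Z'\in\mathsf{T_1S}$.*

*Proof.* We double a non-isolated point $a\in Z$. Let $Z'=Z\sqcup\{a'\}$, and let $r:Z'\to Z$ fix $Z$ pointwise and send $a'$ to $a$. The operation $y*z=r(y)r(z)$ is associative and extends that of $Z$.

Give $Z'$ the $T_1$ topology whose base consists of the sets $r^{-1}(W)\setminus E$, with $W$ open in $Z$ and $E\subseteq Z'$ finite. Both $r$ and the inclusion $Z\to Z'$ are continuous, so $*$ is continuous. Every open $W\ni a$ is infinite, so every neighbourhood of $a'$ meets $Z$. ∎

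*Proof of Theorem B.* Suppose that an injective homomorphism $h:X\to Y\in\mathsf{T_1S}$ has non-discrete image $Z$. Viewed as a map into the semigroup $Z'$ of Lemma 5, it has non-closed image. This proves the "only if" part.

Conversely, let $X$ be $\mathsf{T_1S}$-discrete. By Lemma 4 and Theorem A, it is $\mathsf{T_1S}$-closed. The image of any injective homomorphism $X\to Y\in\mathsf{T_1S}$ is a discrete copy of $X$, and is therefore closed. ∎

## 5. Proof of Theorem C

**Lemma 6** ([1, Theorem 1.8], with a new proof). *A nonempty polybounded cancellative semigroup $X$ is a group.*

*Proof.* Take a test $(P,B)$ satisfying (1). Let $a_p\in X^1$ be the leftmost coefficient of $p\in P$, so that $p(x)\in a_pxX^1$ for all $x$. The set
$$C=\{z\in X: a_pz\in B\text{ for some }p\in P\}$$
is finite by cancellation. By (1), it meets $xX^1$ for every $x\in X$. Hence it meets every nonempty right ideal.

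Fix $x\in X$. Choose $c_0\in C$ and then, recursively, $c_{n+1}\in C\cap c_nxX$. Then $c_n\in c_mxX$ whenever $m<n$. Two terms of this sequence coincide, so $c=cxy$ for some $c,y\in X$.

Put $e=xy$. For every $z\in X$, cancelling $c$ in $cez=cz$ gives $ez=z$. In particular $zec=zc$, so also $ze=z$. Thus $e$ is the identity of $X$, and the arbitrary element $x$ has a right inverse. Hence $X$ is a group. ∎

*Proof of Theorem C.* The "only if" part follows from Lemma 5 exactly as in Theorem B, with the word "injective" omitted.

Conversely, let $X$ be projectively $\mathsf{T_1S}$-discrete. We may assume that $X\neq\emptyset$. By Lemma 4 and Proposition 2, $X$ is polybounded, so it is a group by Lemma 6.

Let $h:X\to Y\in\mathsf{T_1S}$ be a homomorphism. Its image is discrete by hypothesis. The image is a group, so it has finite-to-one shifts. It is also polybounded: in (1), apply $h$ to $B$ and to the coefficients of the polynomials. By Lemma 3, the image is closed in $Y$. ∎

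## 6. The meaning of polythickness

The construction also identifies the possible neighbourhoods of zero.

**Proposition 7.** *A subset $U$ of a countable semigroup $X$ is polythick if and only if $U\cup\{0\}$ is a neighbourhood of $0$ in some $T_1$ semigroup topology on $X^0$ in which $0$ is not isolated.*

*Proof.* If $U$ is polythick, run the proof of Proposition 2 starting from $U_0=U$.

Conversely, fix such a topology and a test $(P,B)$. Each $p\in P$ extends continuously to $X^0$ with $p(0)=0$. Hence
$$\bigcap_{p\in P}p^{-1}\big((U\setminus B)\cup\{0\}\big)$$
is a neighbourhood of $0$. It contains a point $x\in X$, and then $P(x)\subseteq U\setminus B$. ∎
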